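\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\geq}{\geqslant}
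\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The optimal Kummer constant]{The Optimal Constant in Kummer Theory for Elliptic Curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and let $\alpha\in E(\Q)$ be primitive modulo torsion. Lombardo and Tronto proved that, for $N\mid M$, the integer $N^2/[\Q(E[M],N^{-1}\alpha):\Q(E[M])]$ divides a universal constant. We show that the smallest such constant is
$2^8\cdot 3^4\cdot 5^3\cdot 7^2\cdot 11\cdot 13\cdot 17\cdot 19\cdot 37\cdot 43\cdot 67\cdot 163$.
The proof that $5^3$ cannot be replaced by $5^2$ uses a theorem from a preprint of Keller and Yin. Everything else relies only on published results.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $E/\Q$ be an elliptic curve and let $\alpha\in E(\Q)$ have infinite order. For positive integers $N\mid M$ put
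\[
\Q_M=\Q(E[M]),\qquad \Q_{M,N}=\Q(E[M],N^{-1}\alpha).
\]
The degree $[\Q_{M,N}:\Q_M]$ divides $N^2$, and the quotient is bounded in terms of $E$ and $\alpha$ by the Kummer theory of Bashmakov and Ribet, see \cite{Ribet}. Call $\alpha$ \emph{strongly $\ell$-indivisible} if $\alpha\notin \ell E(\Q)+E(\Q)_{\tors}$, and \emph{strongly indivisible} if this holds for every prime $\ell$. We say that a positive integer $C$ is \emph{admissible} if
\[
\frac{N^2}{[\Q_{M,N}:\Q_M]}\quad\text{divides}\quad C
\]
for every $E/\Q$, every strongly indivisible $\alpha\in E(\Q)$ and all $N\mid M$.

Lombardo and Tronto \cite[Theorem 1.2]{LT1} proved that admissible integers exist. Their proof was ineffective, and they made the result explicit in \cite{LT2}. For curves without complex multiplication (CM), the constant obtained there is
\[
2^{28}\cdot 3^{18}\cdot 5^8\cdot 7^7\cdot 11^5\cdot 13\cdot 17\cdot 37 .
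\]
Cerchia and Rouse \cite{CR} gave bounds, sharp in some cases, for the analogous problem inside a single $\ell$-adic tower. The admissible integers are the multiples of the smallest one, and our purpose is to find that integer.

\subsection{Main results}
Set
\[
C_0=2^8\cdot 3^4\cdot 5^3\cdot 7^2\cdot 11\cdot 13\cdot 17\cdot 19\cdot 37\cdot 43\cdot 67\cdot 163 .
\]

\begin{thm}\label{thm:upper}
The integer $C_0$ is admissible.
\end{thm}

\begin{thm}\label{thm:lower}
Every admissible integer is a multiple of $C_0$.
\end{thm}

One step in the proof of Theorem \ref{thm:lower} needs a rational point of infinite order on a specific curve. We show that the $5^\infty$-Selmer group of this curve has corank one, and we obtain the point from the $p$-converse theorem in the preprint \cite{KY} of Keller and Yin. Without that input, our examples show that every admissible integer is a multiple of $C_0/5$. Theorem \ref{thm:upper} does not use \cite{KY}.

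As in \cite{LT1,LT2,CR}, we work with the cohomology of the torsion of $E$ and use Sah's lemma. The link between the Kummer image and rational isogenies also appears in \cite{CR}. These papers bound the exponent of a cohomology group and the degrees of isogenies separately. We instead determine which isogenies kill the relevant classes. We also use the fact that these classes come from rational points. This imposes local conditions, which at the prime $2$ lead to Fermat's quartic equations.

\subsection{Structure of the paper}
In Section \ref{sec:prelim} we reduce Theorem \ref{thm:upper} to a statement about isogenies, Theorem \ref{thm:kill}. Section \ref{sec:torsion} collects known results on Galois images and settles the CM case. Section \ref{sec:adelic} controls the interaction between torsion fields at different primes. Theorem \ref{thm:kill} is proved for odd primes in Section \ref{sec:odd} and for the prime $2$ in Section \ref{sec:two}. The examples of Section \ref{sec:examples} prove Theorem \ref{thm:lower}.

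\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
All curves and isogenies are defined over $\Q$. Subgroups of profinite groups are closed, generation is topological, $[g,h]=ghg^{-1}h^{-1}$, and $\Gamma'$ is the derived subgroup of $\Gamma$. We fix a complex conjugation $\iota$ and a prime $\ell$.

Let $\Q_{\ell^\infty}=\Q(E[\ell^\infty])$ and $\Q_\infty=\Q(E_{\tors})$. These fields depend only on the isogeny class of $E$, and $\Q^{\ab}\subseteq\Q_\infty$ by the Kronecker--Weber theorem. Put
\[
H_\infty=\gal(\Q_\infty\mid\Q),\qquad G=\gal(\Q_{\ell^\infty}\mid\Q),\qquad \hG=\gal(\Q^{\ab}\Q_{\ell^\infty}\mid\Q),
\]
and let $H_p\subseteq\GL_2(\F_p)$ be the image of Galois on $E[p]$. Since $\hG\subseteq G\times\hat\Z^\times$, two elements of $\hG$ commute if their images in $G$ do. Moreover $\hG'\to G'$ is an isomorphism, and \emph{we regard $G'$ as a subgroup of $\hG$}.

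We write $E[\ell^\infty]=V/T_\ell E$ with $V=T_\ell E[1/\ell]$. Isogenies of $\ell$-power degree starting at $E$ correspond to $G$-stable lattices containing $T_\ell E$. Once a basis $e_1,e_2$ of $V$ is chosen, the entries of $\sm abcd$ are viewed as functions on $G$ and on $\hG$. With $U(x)=\sm1x01$ and $L(x)=\sm10x1$ we have
\begin{equation}\label{eq:LU}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=L(c/a)\,\diag\bigl(a,(ad-bc)/a\bigr)\,U(b/a)\qquad (a\neq0).
\end{equation}

\subsection{Cocycles}
A $1$-cocycle $\xi$ satisfies
\begin{align}
\xi(gxg^{-1})&=g\xi(x)+(1-gxg^{-1})\xi(g),\label{eq:conj}\\
\xi([g,h])&=(g-1)\xi(h)-(h-1)\xi(g),\label{eq:comm}
\end{align}
the second identity holding whenever the actions of $g$ and $h$ on the coefficients commute. In particular $(g-1)\xi(z)=(z-1)\xi(g)$ if $z$ is central. As $E[\ell^\infty]$ is divisible, this gives the following form of Sah's lemma.

\begin{lem}\label{lem:Sah}
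Let $\Gamma$ be $H_\infty$ or $\hG$, and let $z\in\Gamma$ be central.
\begin{enumerate}
\item Suppose that $z$ acts on $V$ as a scalar $\lambda\neq1$, and let $r=v_\ell(\lambda-1)$. Every class in $H^1(\Gamma,E[\ell^\infty])$ contains a cocycle vanishing at $z$, and this cocycle has values in $E[\ell^r]$.
\item If $\xi$ has values in $E[\ell^r]$ and $z$ acts trivially on $E[\ell^r]$, then $\xi(z)\in E(\Q)$.
\end{enumerate}
\end{lem}

Given a basis of $T_\ell E$, we write a cocycle with values in $E[\ell^r]$ as $\xi=(t,u)/\ell^r$, where $t$ and $u$ have values in $\Z/\ell^r\Z$.

\subsection{The failure group}

\begin{defi}
The \emph{failure group} $\Sigma_\ell(E)\subseteq H^1(H_\infty,E[\ell^\infty])$ consists of the classes of the cocycles $\xi_Q\colon\sigma\mapsto\sigma Q-Q$, where $Q\in E(\Q_\infty)$ and $\ell^rQ\in E(\Q)$ for some $r$.
\end{defi}

Every cocycle in such a class is again of the form $\xi_Q$. For $p\ne\ell$ the group of $p$-adic points of $E$ is $\ell$-divisible modulo torsion, so
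\begin{equation}\label{eq:local}
\text{$\xi_Q$ is a coboundary on every decomposition group at a prime $p\neq\ell$.}
\end{equation}

\begin{thm}\label{thm:kill}
Put $k_2=7$, $k_3=3$, $k_5=2$, $k_7=1$, and $k_\ell=0$ for $\ell\geq11$. If $\varphi$ is an isogeny starting at $E$ of degree $\ell^k$ with $k\geq k_\ell$, then $\varphi_*\Sigma_\ell(E)=0$.
\end{thm}

Let $W_{\ell^\infty}\subseteq T_\ell E$ be the image of $\gal(\overline\Q\mid\Q_\infty)$ under the $\ell$-adic Kummer map of $\alpha$. It is a $G$-stable lattice, equal to $T_\ell E$ for almost all $\ell$ \cite[\S2 and \S7]{LT1}. The integer $N^2/[\Q_{M,N}:\Q_M]$ divides $\prod_\ell[T_\ell E:W_{\ell^\infty}]$, with equality if $N$ and then $M$ are chosen sufficiently divisible. If $\varphi\colon E'\to E$ has $\ell$-power degree and $\varphi(Q)=\alpha$, then factoring a power of $[\ell]$ through $\varphi$ shows that
\begin{equation}\label{eq:W}
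W_{\ell^\infty}\subseteq\varphi(T_\ell E')\iff Q\in E'(\Q_\infty).
\end{equation}

\begin{proof}[Proof that Theorem \ref{thm:kill} implies Theorem \ref{thm:upper}]
Choose $\varphi$ with $\varphi(T_\ell E')=W_{\ell^\infty}$, and $Q$ with $\varphi(Q)=\alpha$. We must show that $\deg\varphi\mid C_0$. If $\varphi$ is cyclic, this follows from Theorem \ref{thm:Mazur} below. Otherwise $\varphi=\ell\varphi_1$. If $\varphi_{1*}\xi_Q$ were a coboundary, then $\varphi_1(Q)$ would differ from a rational point by a torsion point, and $\alpha$ would lie in $\ell E(\Q)+E(\Q)_{\tors}$. Hence $\deg\varphi_1<\ell^{k_\ell}$. It follows that $\ell\leq7$ and that $\deg\varphi$ divides $\ell^{k_\ell+1}$.
\end{proof}

\begin{rem}
If $\alpha$ is $n$ times a strongly indivisible point modulo torsion, then $W_{\ell^\infty}$ is multiplied by $n$. Theorem \ref{thm:upper} therefore gives the bound $n^2C_0$ for such a point.
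\end{rem}

\section{Properties of the torsion representation}\label{sec:torsion}

\subsection{Known results}

\begin{thm}[Mazur, Kenku \cite{Mazur,Kenku}]\label{thm:Mazur}
The prime powers occurring as degrees of cyclic isogenies over $\Q$ are the divisors of $16$, $27$, $25$, $7$, $11$, $13$, $17$, $19$, $37$, $43$, $67$ and $163$. A curve with an $11$-isogeny has integral $j$-invariant. A curve with a cyclic $27$-isogeny is a quadratic twist of a CM curve of conductor $27$. No curve has a rational point of prime order $\ell\geq11$.
\end{thm}

\begin{thm}\label{thm:known}
Assume that $E$ does not have CM.
\begin{enumerate}
\item \textup{\cite{BPR,BDMTV}} The group $H_p$ does not lie in the normaliser of a split Cartan subgroup if $p\geq11$, nor in that of a nonsplit one if $p=13$.
\item \textup{\cite[Lemma 4]{LW}} If $\ell$ is odd and $H_\ell$ is irreducible, then $H_\ell$ contains a nontrivial scalar.
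\item \textup{\cite[Corollary 1.3]{RZB}} If $\ell=2$, then $[\GL_2(\Z_2):G]$ divides $64$ or $96$.
\item \textup{\cite[Corollary 1.3.1]{RSZB}} If $\ell=3$ and $E$ has a $3$-isogeny, then $[\GL_2(\Z_3):G]$ divides $72$, and $G$ contains the scalars $1+9\Z_3$.
\item \textup{\cite[Theorem 2]{Greenberg}} If $\ell=5$ and $E$ has a $5$-isogeny, then $[\GL_2(\Z_5):G]$ is not divisible by $25$. It is prime to $5$ unless the isogeny class contains a cyclic $25$-isogeny.
\end{enumerate}
\end{thm}

A scalar in $H_\ell$ lifts to a scalar in $G$: take the limit of the $\ell^r$-th powers of any lift. We also need a local fact that goes back to \cite[\S1]{Serre}.

\begin{lem}\label{lem:tame}
Let $p\geq5$, and let $F$ be a $p$-adic field of ramification index $e\leq6$ over which $E$ has good supersingular reduction. If the inertia group $I_F$ acts tamely on $E[p]$, then it acts through $\theta^e$ and $\theta^{pe}$, where $\theta\colon I_F\to\F_{p^2}^\times$ is a fundamental character of level $2$.
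\end{lem}
\begin{proof}
The Newton polygon of $[p]$ on the formal group joins $(1,e)$ to $(p^2,0)$. Its only possible further vertex is $(p,h)$ with $0<h<pe/(p+1)\leq p$. Such a vertex gives torsion points of valuation $h/(p^2-p)$, contradicting tameness. So all nonzero points of $E[p]$ have valuation $e/(p^2-1)$, and \cite[\S1.9--1.10]{Serre} applies.
\end{proof}

\subsection{Curves with complex multiplication}

\begin{prop}
Theorem \ref{thm:kill} holds if $E$ has CM.
\end{prop}
\begin{proof}
Let $K$ be the CM field. If $\sigma$ fixes $K$, then $\sigma\iota\sigma\iota$ acts on $E_{\tors}$ as the scalar $\det\sigma$. The $\ell$-components of these scalars form a subgroup of index at most $2$ in $\Z_\ell^\times$. By Lemma \ref{lem:Sah}, the group $\Sigma_\ell(E)$ vanishes for $\ell\geq5$, is killed by $3$ for $\ell=3$, and is killed by $4$ for $\ell=2$.

By Theorem \ref{thm:Mazur}, only a cyclic $\varphi$ of degree $27$ remains. Then $K=\Q(\sqrt{-3})$ and $E$ is a quadratic twist of a curve $E_0$ of conductor $27$. The module $E_0[3]$ has composition factors $\Z/3\Z$ and $\mu_3$. If the twisting character is trivial over $K$, then $E$ is isogenous to $E_0$. It then has rank $0$, so $\Sigma_3(E)=0$. Otherwise the abelian group $\gal(\Q_\infty\mid K)$, of index $2$ in $H_\infty$, contains an element $\sigma$ with $\sigma-1$ invertible on $T_3E$. Then $H^1(H_\infty,E[3^\infty])=0$ by \eqref{eq:comm}.
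\end{proof}

Until the end of Section \ref{sec:two} we assume that $E$ does not have CM.

\section{The adelic failure}\label{sec:adelic}

Let $J=\gal(\Q_\infty\mid\Q^{\ab}\Q_{\ell^\infty})\subseteq H_\infty'$. The restriction to $J$ of a cocycle $\xi\colon H_\infty\to E[\ell^\infty]$ is an $H_\infty$-equivariant homomorphism. It vanishes exactly when $\xi$ comes from $\hG$.

Let $\mathcal P$ be the finite set of primes $p\neq\ell$ such that $H_p$ is irreducible and soluble. Since the determinant is surjective, the classification in \cite[\S2]{Serre} leaves two possibilities for $p\in\mathcal P$. Either $p$ is \emph{dihedral}: $H_p$ lies in the normaliser of a Cartan subgroup, and $H_p'$ is a cyclic subgroup of that Cartan subgroup. Or $p$ is \emph{octahedral}: $H_p$ has projective image $\mathfrak S_4$, and $H_p'\cong\SL_2(\F_3)$.

\begin{lem}\label{lem:factor}
The homomorphism $\xi|_J$ factors through the image of $J$ in $\prod_{p\in\mathcal P}H_p'$.
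\end{lem}
\begin{proof}
Suppose that $p\neq\ell$ and $H_p$ is insoluble. Then $p\geq5$ and $H_p=\GL_2(\F_p)$. The group $\PSL_2(\F_p)$ is not a composition factor of the $q$-adic image for any $q\neq p$. Hence it is a composition factor of the kernel of the action on the prime-to-$p$ torsion. By Serre's lifting lemma \cite[IV.3.4]{SerreBook} this kernel contains $\SL_2(\Z_p)$, which is perfect and so lies in the kernel of $\xi|_J$. Modulo the product of these subgroups, the kernel of $J\to\prod_{p\in\mathcal P}H'_p$ embeds in a product of pro-$p$ groups with $p\neq\ell$.
\end{proof}

For $\ell=2$ we distinguish three types of curves. We say that $E$ has \emph{type I} if $E(\Q)[2]=0$, \emph{type III} if it is isogenous to a curve with full rational $2$-torsion, and \emph{type II} otherwise.

In type II, choose a basis of $T_2E$ with $2\mid b$ on $G$. The characters $b/2$ and $c$ modulo $2$ are both nonzero, so some $g$ makes them both odd. Then $\pi=g-1$ has an Eisenstein characteristic polynomial, and $\Z_2[\pi]$ is a discrete valuation ring in which $(\pi^2)=(2)$.

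\begin{prop}\label{prop:adelic}
Let $\xi$ represent a class in $\Sigma_\ell(E)$.
\begin{enumerate}
\item If $\ell\geq5$, then $\xi(J)=0$.
\item If $\ell=3$, then $\xi$ agrees on $J$ with a cocycle $H_\infty\to E[3]$.
\item If $\ell=2$, then $\xi(J)$ is killed by $4$ in type I, is killed by $2$ in type II, and is zero in type III.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\ell$ be odd. For $p\in\mathcal P$ let $C_p$ be the largest $\ell$-quotient of $H_p'$. It is cyclic, and the kernel of $H_p'\to C_p$ has order prime to $\ell$. This map extends to a homomorphism $H_p\to C_p\rtimes\{\pm1\}$. So the map $J\to B=\prod_pC_p/C_p^3$ extends to a cocycle $H_\infty\to B$, and $B$ is a semisimple $\F_3[H_\infty]$-module. It is trivial if $\ell\geq5$. Both (1) and (2) thus follow if $\xi|_J$ factors through the image of $J$ in $B$.

To prove this, consider a prime $p$ with $\#C_p>3$. It is dihedral, and by Theorem \ref{thm:known}(1) the Cartan subgroup is nonsplit and $p\geq17$. Let $E$ be semistable over a $p$-adic field $F$ of ramification index $e\in\{1,2,3,4,6\}$. If the reduction were ordinary or multiplicative, $H_p$ would contain an element with eigenvalues $1$ and $x\neq\pm1$. This is impossible in the normaliser of a nonsplit Cartan subgroup. By Lemma \ref{lem:tame}, the image of $I_F$ is therefore the group of $e$-th powers in the Cartan subgroup.

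Now $I_F$ acts trivially on the prime-to-$p$ torsion, so $\xi(I_F)=0$ by \eqref{eq:local}. By \eqref{eq:conj}, $\xi$ vanishes on $[H_\infty,I_F]\subseteq J$. The image of this group in $\prod_q C_q$ contains $C_p^e\supseteq C_p^3$, as required.

Now let $\ell=2$. In type I, take $g$ in a pro-$3$ subgroup of $H_\infty$ acting with order $3$ on $E[2]$. Then $g-1$ is invertible on $T_2E$, so every element of $\xi(J)$ is $\xi([g,x])$ for some $x\in J$. This commutator is trivial modulo dihedral primes, and lies in the quaternion group of order $8$ modulo octahedral primes. Hence $4\xi(J)=0$.

In type II, lift the element $g$ chosen above to $H_\infty$. Let $\Pi$ be the intersection of $\prod\mathfrak A_4$ with the image of $H_\infty$ in $\prod\mathfrak S_4$, the products running over the octahedral primes. As $\Pi$ surjects onto each factor $\mathfrak A_4$, it has no quotient of order $2$. So it is generated by elements of odd order. Hence there is a product $h$ of elements of $H_\infty$ of odd supernatural order such that $g^2h$ is scalar modulo every octahedral prime. Modulo a dihedral prime, $g^2h$ lies in the Cartan subgroup. Thus $g^2h$ centralises $\prod H_p'$ and fixes $\xi(J)$. Since $G$ is pro-$2$, the element $h$ acts trivially on $T_2E$. So $\xi(J)$ is killed by $g^2-1=\pi(\pi+2)$, and therefore by $2$.

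In type III, $E$ is isogenous to a twist of a Frey curve $y^2=x(x-A)(x+B)$, with $A+B+C=0$ and $A,B,C$ coprime. For an odd prime $q\mid ABC$, the $j$-invariant of this curve has valuation $-2v_q(ABC)$. Suppose that $p$ is odd and $p\nmid\#H_p$. By the theory of the Tate curve, all these valuations are divisible by $p$. This gives a solution of $x^p+2^ky^p+z^p=0$ in nonzero coprime integers, with $0\leq k<p$. By \cite{Wiles,Ribet97,DM} (classically for $p=3$) we get $k=1$ and $|xyz|=1$. Then $j=1728$, which is excluded.

So $\mathcal P\subseteq\{3\}$, and if $3\in\mathcal P$ then $H_3'=\SL_2(\F_3)$. This group has no quotient of order $2$. As $H_\infty'/J\cong G'$ is pro-$2$, the group $J$ surjects onto it. Lemma \ref{lem:factor} gives $\xi(J)=0$.
\end{proof}

\section{The failure at odd primes}\label{sec:odd}

Let $\ell$ be odd, and let $b_0,c_0$ be powers of $\ell$ with $n=b_0c_0>1$. Consider the pro-$\ell$ group
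\[
S(b_0,c_0)=\{x\in\SL_2(\Z_\ell): a\equiv1\bmod n,\ b_0\mid b,\ c_0\mid c\}.
\]
Applying \eqref{eq:LU} to the products $U(x)L(y)$ shows that it is generated by $U(b_0)$ and $L(c_0)$. Its Frattini quotient is therefore given by $(b/b_0,c/c_0)$ modulo $\ell$.

\subsection{The primes $\ell\geq5$}
The determination of $G'$ below follows an idea of Greenberg \cite{Greenberg}. The exceptional characters at $5$ and $11$ are those found by Lawson and Wuthrich \cite{LW}.

\begin{prop}
Theorem \ref{thm:kill} holds for $\ell\geq5$.
\end{prop}
\begin{proof}
Let $\xi$ represent a class in $\Sigma_\ell(E)$. By Proposition \ref{prop:adelic} it is a cocycle on $\hG$. By Lemma \ref{lem:Sah} we may assume that $H_\ell$ contains no nontrivial scalar, so it is reducible. Write $G=P\rtimes\Delta$, with $P$ pro-$\ell$ and $\Delta$ of order prime to $\ell$. Choose a basis in which $\Delta$ is diagonal, with characters $\chi_1,\chi_2$. Their product is the mod-$\ell$ cyclotomic character $\chi$, and $\chi_1/\chi_2$ is injective on $\Delta$. So $\Delta$ is cyclic of order $\ell-1$, and the $\chi_i$ are powers of $\chi$.

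Let $b_0,c_0$ be the largest powers of $\ell$ dividing $b,c$ on $G$. All stable lattices are diagonal, so $n=b_0c_0$ is the largest degree of a cyclic $\ell$-power isogeny in the class. Thus $n=\ell$ or $n=25$. We have $G'\subseteq S(b_0,c_0)$. The image of $[\Delta,P]$ in the Frattini quotient projects onto both coordinates, and $\Delta$ acts on these through distinct characters. Hence $G'=S(b_0,c_0)$.

If $\ell=5$, Theorem \ref{thm:known}(5) shows that $P$ consists of all matrices with $a\equiv d\equiv1\bmod 5$, $b_0\mid b$ and $c_0\mid c$. In particular $6\in G$, and $5\Sigma_5(E)=0$.

\emph{Case 1: $\chi_1^2\neq\chi_2$ and $\chi_2^2\neq\chi_1$.} Apply \eqref{eq:conj} with $g$ a lift of a generator of $\Delta$. It shows that the first coordinate of $\xi(L(c_0))$ is killed by the unit $a(g)-d(g)/a(g)$, so it vanishes. The second coordinate of $\xi(U(b_0))$ vanishes similarly. After subtracting a coboundary, $\xi$ therefore vanishes on $G'$. It is then a cocycle on the abelian group $\hG/G'$ with values in
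\[
B=E[\ell^\infty]^{G'}=\langle e_1/c_0,\ e_2/b_0\rangle .
\]
This group is $E[5]$ or the kernel of the unique cyclic $n$-isogeny starting at $E$, which proves the claim for $\ell=5,7$. If $\ell\geq11$, the action on $B$ is nontrivial by Theorem \ref{thm:Mazur}, so $\xi$ is a coboundary.

\emph{Case 2: $\chi_i^3=\chi$ for some $i$, and $\ell>5$.} Inertia at $p\neq\ell$ acts on $V$ through a pro-$\ell$ group, so $E$ is semistable away from $\ell$. Let $x\in\F_\ell$ be the value of $\chi_i$ at a Frobenius element at $2$. Then $x^3=2$, and $x+x^2$ is the reduction of an integer $s$ with $|s|\leq3$. Cubing gives $\ell\mid s^3-6s-6$. The possible values are $-15,-2,-1,-6,-11,-10,3$, so $\ell=11$. As $j(E)$ is integral, $E$ has conductor $121$. The non-CM curves of this conductor have rank $0$ \cite{Cremona}, so $\Sigma_{11}(E)=0$.

\emph{Case 3: $\ell=5$ and $\{\chi_1,\chi_2\}=\{\chi^2,\chi^3\}$.} Only a cyclic $\varphi$ of degree $25$ has to be considered. Say $b_0=25$ and $c_0=1$, and write $\xi=\xi_Q=(t,u)/5$. Then $t$ is a cocycle for $\chi_1$, and $\varphi_*\xi=te_1/5$.

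Suppose that $t$ is not a coboundary. Since $\chi_1\neq1$, its class is determined by its restriction to $G'$. By equivariance $t(U(25))=0$, so $\chi_1=\chi_2/\chi_1$ and $t$ is cohomologous to a nonzero multiple of $c/a$. Thus $t$ and $c$ cut out the same cyclic quintic extension of $\Q(\mu_5)$. This field has class number one, so the extension ramifies above some prime $p$.

Choose a $p$-adic field $F\supseteq\mu_5$ of degree prime to $5$ over which $E$ has good or split multiplicative reduction. Both $t$ and $c$ are nonzero modulo $5$ on $I_F$. Hence $\langle e_2/5\rangle$ is the only $I_F$-stable line of $E[5]$. Let $\psi\colon E\to E_1$ be the quotient by this line. Then $t$ is the Kummer cocycle of $5Q$ for the dual isogeny $\hat\psi$.

If the reduction is multiplicative, then $\ker\psi=\mu_5$ and $\hat\psi$ is surjective on $F$-points. If it is good, then $p=5$, and in the ordinary case $\hat\psi$ is \'etale. Either way $t$ would be unramified. So $E$ is potentially supersingular at $5$. Apply Lemma \ref{lem:tame} to $E_1[5]\cong\chi^2\oplus\chi^3$, over a field of good reduction with $e\leq6$. As $\theta^e$ has values in $\F_5^\times$, we get $e=6$ and $\chi^2=\chi^3$ on inertia. The last equality requires $4\mid e$, a contradiction.
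\end{proof}

\subsection{The prime $3$}
If $-1\in G$, then $H^1(\hG,E[3^\infty])=0$. Otherwise $E$ has a $3$-isogeny, by Theorem \ref{thm:known}(2). In view of Theorem \ref{thm:Mazur} and Proposition \ref{prop:adelic}(2), the case $\ell=3$ of Theorem \ref{thm:kill} follows from the next result.

\begin{prop}
If $\psi$ is a $3$-isogeny starting at $E$, then $3\psi_*H^1(\hG,E[3^\infty])=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Sah} and Theorem \ref{thm:known}(4), we may assume that the scalars in $G$ are exactly $1+9\Z_3$. Then $G=P\rtimes\langle\iota\rangle$ with $P$ pro-$3$. Choose a basis with $\iota$ diagonal and $\ker\psi=\langle e_2/3\rangle$, and let $Z=1+3\Z_3$.

The group $P$ has index at most $9$ in $I=Z\times S(3,1)$, so $ZP$ has index at most $3$. Therefore $ZP$ contains every element of $I$ with $9\mid b$ and $3\mid c$. Any $U(x)$ or $L(x)$ in $ZP$ lies in $G'$, as one sees by taking its commutator with $\iota$. In particular $U(9),L(3)\in G'$.

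Let $D$ be the group of diagonal matrices in $P$, and let $\widehat D\subseteq\widehat P\subseteq\hG$ be the preimages of $D$ and $P$. By coprime action, $G=G'D\langle\iota\rangle$. The group $D$ is generated by the scalar $10$ and by an element $h$ with $a(h)=4d(h)$. Since $\det D=Z$, we have $\det h\not\equiv1\bmod9$. So
\[
(a(h),d(h))\equiv(4,1)\ \text{ or }\ (1,7)\pmod 9 .
\]
We fix a lift of $h$ to a pro-$3$ subgroup of $\hG$.

Represent a given class by $\xi=(t,u)/9$ with $\xi(\iota)=0$, and put $\eta=t\bmod3$. We must show that $\eta e_1/3$ is a coboundary in $V/\langle e_1,e_2/3\rangle$. At $h$ we have $a^2\not\equiv d$ and $d^2\not\equiv a$ modulo $9$. Hence \eqref{eq:conj} gives
\begin{equation}\label{eq:three}
3\mid t(L(x))\ \text{ whenever }L(x)\in G',\qquad 3\mid u(U(9)).
\end{equation}

\emph{Case 1: $\iota=\diag(-1,1)$.} On $\widehat P$ the function $\eta$ is a homomorphism, and $\eta(\iota x\iota)=-\eta(x)$. So $\eta(\widehat D)=0$. By \eqref{eq:LU} and \eqref{eq:three},
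\[
\eta=\eta(U(9))\cdot b/9\quad\text{on the subgroup of $\widehat P$ where $9\mid b$.}
\]
Suppose that $9\nmid b(x)$ for some $x\in\widehat P$. Then $b([h,x])$ has valuation $2$ and $\eta([h,x])=0$, so $\eta(U(9))=0$. Thus $\eta$ is a multiple of $b/3$. This suffices, because $be_1/9$ is the coboundary of $e_2/9$.

Suppose instead that $9\mid b$ on $G$, so that $\eta$ is a multiple of $b/9$. If $d(h)\equiv1\bmod9$, then $d\equiv1\bmod9$ on $G$, and $be_1/27$ is the coboundary of $e_2/27$. If $a(h)\equiv1\bmod9$, then \eqref{eq:conj} gives $4t(U(9))=t(U(9))$, so $\eta=0$.

\emph{Case 2: $\iota=\diag(1,-1)$.} Now $\eta$ is a homomorphism on $\hG$, so it is determined by its values on $\widehat D$. Conjugation by $\iota$ shows that $t$ vanishes at $U(9)$ and at every $L(x)\in G'$.

Suppose that $3\mid c$ on $G$. For $g\in\widehat D$, identity \eqref{eq:conj} with $x=L(3)$ gives $3t(g)=(a(g)-1)u(L(3))$. So $\eta$ is a multiple of the homomorphism $(a-1)/3$. This suffices, because $(a-1)e_1/9$ is the coboundary of $e_1/9$.

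Suppose finally that $3\nmid c(g)$ for some $g$. Then $E(\Q)[3]=0$, so $\xi$ vanishes on all lifts of scalars by Lemma \ref{lem:Sah}(2). The element $y=gU(9)g^{-1}$ is trivial modulo $9$, and $a(y)\not\equiv1\bmod27$. By \eqref{eq:conj} and \eqref{eq:three} we have $t(y)=b(g)u(U(9))=0$. So $t$ vanishes on the diagonal factor of $y$ in \eqref{eq:LU}. This factor is $h^{3k}$ times a lift of a scalar, with $k\in\Z_3^\times$. As $t(h^{3k})=3k\,t(h)$, we get $\eta(h)=0$, and hence $\eta=0$.
\end{proof}

\section{The failure at the prime $2$}\label{sec:two}

\subsection{A commutator computation}
For homomorphisms $\phi,\phi'$ from a group to $\F_2$, put
\[
(\phi\wedge\phi')(g,h)=\phi(g)\phi'(h)+\phi(h)\phi'(g).
\]
This form vanishes exactly when $\phi$ and $\phi'$ are linearly dependent.

Let $n\geq4$ be a power of $2$, and let $\Gamma_n\subseteq\GL_2(\Z_2)$ be defined by $n\mid b$. Modulo $2$ the functions
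\[
\beta=b/n,\qquad\gamma=c,\qquad\omega=(\det-1)/2\equiv(a-d)/2
\]
are homomorphisms on $\Gamma_n$. By \eqref{eq:LU}, the group
\[
S=\{x\in\SL_2(\Z_2):a\equiv1\bmod n,\ 2n\mid b,\ 2\mid c\}
\]
is generated by $x_1=U(2n)$, $x_2=L(2)$ and $x_3=\diag(1+n,(1+n)^{-1})$. Its Frattini quotient is given by $\kappa=(b/2n,\ c/2,\ (a-1)/n)\bmod2$.

\begin{lem}\label{lem:comm}
For $g,h\in\Gamma_n$ we have $[g,h]\in S$ and
\[
\kappa([g,h])=(\beta\wedge\omega,\ \gamma\wedge\omega,\ \beta\wedge\gamma)(g,h).
\]
If $\beta,\gamma,\omega$ are linearly independent on a subgroup of $\Gamma_n$, then its derived subgroup is $S$.
\end{lem}
\begin{proof}
The group $S$ is the common kernel of $\det$, $\beta$, $\gamma$ and $a\bmod n$. Denote the entries of $h$ by primes. The entries $a,b,c$ of $gh-hg$ are
\begin{equation}\label{eq:bracket}
bc'-b'c,\qquad b'(a-d)-b(a'-d'),\qquad c(a'-d')-c'(a-d).
\end{equation}
The formula follows from $gh-hg=([g,h]-1)hg$. If the characters are independent, the commutators generate the Frattini quotient of $S$.
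\end{proof}

Let $\Gamma(m)$ be the principal congruence subgroup of level $m$ in $\GL_2(\Z_2)$. For $n=4$, conjugation by $\diag(1,2)$ turns $\Gamma_4$ into $\Gamma(2)$, and $S$ into $\Gamma(4)\cap\SL_2(\Z_2)$.

\subsection{Types I and II}

\begin{prop}
In type I we have $16\Sigma_2(E)=0$, so Theorem \ref{thm:kill} holds.
\end{prop}
\begin{proof}
By Proposition \ref{prop:adelic} and Lemma \ref{lem:Sah}, it suffices to find a scalar $\lambda\not\equiv1\bmod8$ in $G$. Let $\rho\in G$ have order $3$, and let $P=G\cap\Gamma(2)$.

Suppose that $\#H_2=6$. By the Frattini argument some $w\in G$ inverts $\rho$. If $x\in P$ commutes with $\rho$, then $x\in\Z_2[\rho]$ and $xwxw^{-1}=\det x$. By coprime action these determinants exhaust $\det P$, which has index at most $2$ in $\Z_2^\times$.

Suppose that $\#H_2=3$. Then $\iota=1-2X$ for an idempotent $X$ of rank one. The three conjugates of $X$ under $\rho$, together with the identity, span $\Mat_2(\F_2)$. Lemma \ref{lem:comm} gives $P'=\Gamma(4)\cap\SL_2(\Z_2)$. For $g\in P$ with $\det g=5$ we have $g^2/5\in P'$, so $5\in G$.
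\end{proof}

\begin{prop}
Theorem \ref{thm:kill} holds in type II.
\end{prop}
\begin{proof}
Let $g$ and $\pi=g-1$ be as in Section \ref{sec:adelic}, and lift $g$ to $\hG$. The finite $g$-stable subgroups of $E[2^\infty]$ are the kernels $E[\pi^k]$, of order $2^k$. By Proposition \ref{prop:adelic}, it suffices to show that every class in $H^1(\hG,E[2^\infty])$ is represented with values in $E[\pi^5]$. Indeed, every class in $\Sigma_2(E)$ is then represented with values in $E[\pi^7]$.

Choose a representative with $\xi(g)=0$. Let $\mathcal A$ be the order of matrices with $2\mid b$. Its radical is $\mathfrak P=\pi\mathcal A$, and $\mathfrak P^2=2\mathcal A$. For odd $m$ let $G_m\subseteq\hG$ be the preimage of $\Z_2^\times(1+\mathfrak P^m)$, so $G_1=\hG$. By \eqref{eq:conj} the group generated by $\xi(G_m)$ is $g$-stable, and we write it as $E[\pi^{k_m}]$. The sequence $k_m$ is non-increasing. If $z$ lifts a scalar then $\pi\xi(z)=0$, so by continuity $k_m\leq1$ for large $m$.

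For $x\in G_m$, the commutator $[g,x]$ lies in $1+\mathfrak P^{m+1}$ and has determinant $1$. It therefore lies in $G_{m+2}$. Moreover $\xi([g,x])=(g-[g,x])\xi(x)$, and $g-[g,x]\in\pi\mathcal A^\times$. Hence
\begin{equation}\label{eq:drop}
k_{m+2}\geq k_m-1 .
\end{equation}

Write $[G_m:G_{m+2}]=2^{d_m}$, so that $d_m\leq3$. For odd $m\geq3$ and $X\in\mathfrak P^m$, the matrix $X^2=\tr(X)X-\det X$ is scalar modulo $\mathfrak P^{m+4}$. So squaring maps $G_m/G_{m+2}$ injectively to $G_{m+2}/G_{m+4}$, and $d_3\leq d_5\leq\cdots$.

If $d_{m+2}=d_m$, this map is onto. As $\xi(x^2)=(1+x)\xi(x)$ with $1+x\in2\mathcal A$, we then get $k_{m+2}\leq\max(k_m-2,k_{m+4})$. By \eqref{eq:drop} this forces $k_{m+2}=k_{m+4}$. Thus $k_m>k_{m+2}$ holds for at most $3-d_3$ values $m\geq5$. For $m=3$ it can hold only if $d_3\geq1$. By \eqref{eq:drop} we conclude that $k_3\leq4$ and $k_1\leq5$.
\end{proof}

\subsection{Type III}

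\begin{lem}\label{lem:scalar8}
In type III, $G$ contains a scalar $\lambda\not\equiv1\bmod16$. Hence $8\Sigma_2(E)=0$.
\end{lem}
\begin{proof}
After an isogeny we have $G\subseteq\Gamma(2)$, with index at most $16$ by Theorem \ref{thm:known}(3). If there is no such scalar, then $\Z_2^\times G$ has index at most $2$ in $\Gamma(2)$. It then contains $\Gamma(2)'=\Gamma(4)\cap\SL_2(\Z_2)$. In a suitable basis it also contains $\iota=\diag(1,-1)$ and some $1+2X$ with $X$ not diagonal modulo $2$. Now
\[
[1+2X,1+4Y]\equiv1+8(XY-YX)\pmod{16},
\]
and these commutators, together with those involving $\iota$, generate the Frattini quotient of $\Gamma(8)\cap\SL_2(\Z_2)$. So $G'=(\Z_2^\times G)'$ contains this group. For $g\in G$ with $\det g=5$ we get $g^4/25\in G$. Then $25\in G$, a contradiction.
\end{proof}

By Theorem \ref{thm:Mazur}, an isogeny of degree $2^k\geq2^7$ factors through $[8]$ or through $4\psi$ with $\psi$ cyclic of degree $8$. So the following result completes the proof of Theorem \ref{thm:kill}.

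\begin{prop}\label{prop:eight}
If $\psi$ is a cyclic $8$-isogeny starting at $E$, then $4\psi_*\Sigma_2(E)=0$.
\end{prop}

We first isolate the Diophantine input. Call a nonzero integer \emph{active} if some odd prime divides it to an odd power.

\begin{lem}\label{lem:Fermat}
Let $r>s>0$ be coprime integers, and put $X=r^2-s^2$, $Y=2rs$, $Z=r^2+s^2$.
\begin{enumerate}
\item The integer $rs(r^2-s^2)$ is not a square.
\item At least two of $X,Y,Z$ are active.
\item If $X$ is a square whose odd part is a fourth power, then $r$ and $s$ are both active.
\end{enumerate}
\end{lem}
\begin{proof}
By Fermat's descent, the only affine rational points with $y\neq0$ on the curves $y^2=x^3\pm x$ and $y^2=x^3\pm4x$ are $(2,\pm4)$. Taking $x=r/s$ gives (1).

A relation $k(f^4+mg^4)=h^2$ gives a point with $x=kf^2/g^2$ on $y^2=x^3+k^2mx$. So for positive integers $f,g$ the number $|f^4\pm4g^4|$ is not a square. If $f\neq g$, then $|f^4\pm g^4|$ is neither a square nor twice a square.

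If (2) failed, the primitive Pythagorean triple proportional to $(X,Y,Z)$ would have one entry $f^2$ and another entry $g^2$ or $2g^2$. The square of the third entry gives a contradiction.

For (3), suppose first that $r+s$ is odd. Then $r+s=f^4$ and $r-s=g^4$, so $2r$ and $2s$ equal $f^4\pm g^4$. If $r+s$ is even, one of $(r\pm s)/2$ is $f^4$ and the other is $g^4$ or $4g^4$. The odd numbers $r,s$ are their sum and difference, so they are not squares.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eight}}\mbox{}

\smallskip
\noindent\emph{Step 1: the isogeny class.}
Let $n\in\{8,16\}$ be the largest degree of a cyclic $2$-power isogeny in the class. Factor one of that degree as $E_0\to E_1\to\cdots$. Choose a basis with $T_2E_i=\langle e_1,e_2/2^i\rangle$, so that $G\subseteq\Gamma_n$. The entries $a,b,c,d$ always refer to this basis.

We identify quadratic characters with rational numbers modulo squares. Then $\omega$ is $-1$, while $\gamma$ and $\beta$ are the discriminants of the first and last curves of the chain. The three curves $2$-isogenous to a twist of $y^2=x(x+A)(x+B)$ have discriminants $AB$, $A(A-B)$ and $B(B-A)$. Since $E_2$ has square discriminant, $E_1$ and $E_2$ are twists of
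\[
y^2=x(x+r_0^2)(x+s_0^2),\qquad y^2=x\bigl(x-(r_0+s_0)^2\bigr)\bigl(x-(r_0-s_0)^2\bigr),
\]
with $r_0>s_0>0$ coprime. The remaining neighbours of $E_1$ have discriminants $\pm(r_0^2-s_0^2)$, and those of $E_2$ have discriminants $\pm r_0s_0$.

If $n=8$, none of these four numbers is a square. Then $\beta,\gamma,\omega$ are independent by Lemma \ref{lem:Fermat}(1).

If $n=16$, then $r_0=r^2$ and $s_0=s^2$. With $X,Y,Z$ as in Lemma \ref{lem:Fermat}, the curve $E_2$ is a twist of $y^2=x(x-Z^2)(x-X^2)$. The quotients by $(0,0)$, $(Z^2,0)$ and $(X^2,0)$ are $E_1$, $E_3$ and a curve $E_*$ of discriminant $-1$. We have $\gamma=\pm XZ$ and, symmetrically, $\beta=\pm YZ$. The odd parts of $X,Y,Z$ are pairwise coprime, so $\beta,\gamma,\omega$ are independent by Lemma \ref{lem:Fermat}(2).

In both cases $G'=S$ by Lemma \ref{lem:comm}. We can choose the chain so that one of the following holds, where $f_1,f_2$ is the basis of $T_2E$ that we shall use:
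\begin{itemize}
\item $E=E_0$, $(f_1,f_2)=(e_1,e_2)$, and $\psi$ factors through $E_0\to E_2$;
\item $n=16$, $E=E_1$, $(f_1,f_2)=(e_1,e_2/2)$, and $\psi$ ends at $E_4$;
\item $n=16$, $E=E_*$, $(f_1,f_2)=(e_1+e_2/4,e_2/2)$, and $\psi$ ends at $E_4$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: the cocycle.}
By Proposition \ref{prop:adelic} and Lemma \ref{lem:scalar8}, a class in $\Sigma_2(E)$ is represented on $\hG$ by
\[
\xi=\xi_Q=(tf_1+uf_2)/8 .
\]
Here $t$ is a cocycle modulo $8$ for the character $a$, or for $a+4\beta$ if $E=E_*$. So $\eta=t\bmod2$ is a homomorphism, and $4\psi_*\xi=\eta e_1/2$.

Call a homomorphism $\phi\colon\hG\to\F_2$ \emph{harmless} if $\phi e_1/2$ is a coboundary on the target of $\psi$. The harmless homomorphisms form a group, and we must show that it contains $\eta$. The coboundary of $e_1/4$ shows that
\[
\epsilon=(a-1)/2\bmod 2
\]
is harmless. If $n=16$, the coboundary of $e_2/32$ shows that $\beta$ is harmless when $\psi$ ends at $E_4$, and also when $d\equiv1\bmod8$ on $G$.

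We claim that
\begin{equation}\label{eq:x3}
\xi(x_3)\in E(\Q).
\end{equation}
The commutator $[g,x_3]$ satisfies $a\equiv1$ and $b\equiv0$ modulo $2n^2$, and $2n\mid c$. By \eqref{eq:LU} it is a product of eighth powers of elements $x\in S$. These act trivially on $E[2]$, so $\xi(x^8)=(1+x)(1+x^2)(1+x^4)\xi(x)=0$. Since $x_3$ acts trivially on $E[8]$, identity \eqref{eq:conj} now gives $g\xi(x_3)=\xi(x_3)$.

\smallskip
\noindent\emph{Step 3: we may assume that $\epsilon\in\{0,\omega\}$.}
Suppose that $\epsilon\neq0$. Then the first coordinate $t$ of any rational point of $E[8]$ is divisible by $4$. On $S$ the function $t$ is a homomorphism, with even values by \eqref{eq:comm}. So by \eqref{eq:x3} there are integers $m_1,m_2,m_3$ such that
\begin{equation}\label{eq:tS}
t=2m_1\frac b{2n}+2m_2\frac c2+4m_3\frac{a-1}n\qquad\text{on }S .
\end{equation}
Evaluating on commutators modulo $4$, with \eqref{eq:comm} and Lemma \ref{lem:comm}, gives
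\begin{equation}\label{eq:wedge}
\epsilon\wedge\eta=(m_1\beta+m_2\gamma)\wedge\omega .
\end{equation}
If $m_1$ and $m_2$ are even, then $\eta\in\{0,\epsilon\}$ and we are done. Otherwise let $m_i$ be odd, with $i\in\{1,2\}$. Formula \eqref{eq:tS} gives $t(gx_ig^{-1})=\det(g)\,t(x_i)$, whereas \eqref{eq:conj} gives $t(gx_ig^{-1})=a(g)\,t(x_i)$. Hence $a\equiv\det\bmod4$, that is, $\epsilon=\omega$.

From now on $\epsilon\in\{0,\omega\}$. In other words, $a\equiv1$ or $d\equiv1$ modulo $4$ on $G$. If $\eta\in\langle\omega\rangle$, then $\eta$ is harmless. This is clear for $\epsilon=\omega$. For $\epsilon=0$ the function $t\bmod4$ is a homomorphism, so $\eta(\iota)=0$ and $\eta=0$.

\smallskip
\noindent\emph{Step 4: we have $\eta\equiv i\beta+j\gamma\bmod\langle\omega\rangle$ for some $i,j\in\F_2$.}
We give more precise information in four overlapping cases.
\begin{itemize}
\item[(a)] If $\epsilon=\omega$, then \eqref{eq:wedge} gives the claim with $(i,j)\equiv(m_1,m_2)$.
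\item[(b)] Let $E=E_0$. Modulo $2$, the function $u$ is a homomorphism on $S$, and its value on commutators is $\gamma\wedge\eta$. By Lemma \ref{lem:comm},
\[
\gamma\wedge\eta=u(x_1)\,\beta\wedge\omega+u(x_2)\,\gamma\wedge\omega+u(x_3)\,\beta\wedge\gamma .
\]
Restricting to $\ker\omega$ gives the claim with $i\equiv u(x_3)$.
\item[(c)] If $E=E_*$, the same relation holds with $\omega\wedge\eta$ on the left. This forces $\eta\in\langle\beta,\gamma,\omega\rangle$.
\item[(d)] Let $E=E_1$ and $\epsilon=0$. The action on $E[4]$ is $1+2\sm00\gamma\omega$, so $E(\Q)$ has no point of order $4$. Hence $4\mid u(x_3)$ by \eqref{eq:x3}. On $S$ the function $u/2\bmod2$ is a homomorphism, and its value on commutators is $\gamma\wedge\eta+\omega\wedge(u\bmod2)$. By Lemma \ref{lem:comm} this form vanishes on $\ker\omega$, which gives the claim with $i=0$.
\end{itemize}
If $n=16$ and $E=E_0$, the image of $\xi$ on $E_1$ has the same coordinate $t$. So (d) applies to $E_0$ as well.

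\smallskip
\noindent\emph{Step 5: the case $n=8$.}
Here $E=E_0$. Add to $Q$ an eighth division point of the rational point $\xi(x_3)$. Since $(x_3-1)/8\equiv1\bmod2$, this makes $u(x_3)$ even. So we may assume that $i=0$.

As $\epsilon\in\{0,\omega\}$, the kernel of $E_0\to E_2$ is generated by a rational point on $E$ or on its twist by $-1$. Thus $E$ has a model
\[
y^2=x\bigl(x^2\pm(4-2w)x+w^2\bigr).
\]
Here $\gamma=1-w$, and $w$ is a square because it is the discriminant of $E_2$. The class $\eta$ is the image of $8Q$ under the descent map $(x,y)\mapsto x$. Since $\gamma\neq\pm1$, there is a prime $p$, possibly $2$, with $v_p(1-w)$ odd. Then $w$ is a $p$-adic unit, so $v_p(x)$ is even at every affine rational point with $x\neq0$. Hence $\eta\neq\pm\gamma$, that is, $j=0$. This settles the case $n=8$.

\smallskip
\noindent\emph{Step 6: local conditions for $n=16$.}
Let $p$ be an odd prime with $k=v_p(XYZ)>0$. The $j$-invariant of $E_2$ has valuation $-4k$ at $p$. By the theory of the Tate curve, some inertia element $\tau$ at $p$ acts on $T_2E_2$, in the basis $e_1,e_2/4$, as
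\begin{equation}\label{eq:tau}
1+4k\nu\begin{pmatrix}-v_1v_2&v_1^2\\-v_2^2&v_1v_2\end{pmatrix},\qquad\nu\in\Z_2^\times .
\end{equation}
No sign occurs, because $a\equiv1$ or $d\equiv1$ modulo $4$. The \emph{direction} $v=(v_1,v_2)$ reduces modulo $2$ to the point of order $2$ with nonsingular reduction. So $v\equiv(0,1)$, $(1,0)$ or $(1,1)$ according as $p$ divides $X$, $Y$ or $Z$. We have $\beta(\tau)=kv_1$ and $\gamma(\tau)=kv_2$.

By \eqref{eq:local}, the vector $t(\tau)f_1+u(\tau)f_2$ is congruent modulo $8T_2E$ to a vector of $T_2E$ on the line spanned by $v$. Modulo $2T_2E_2$ it equals $\eta(\tau)f_1$. Hence $\eta(\tau)=0$ unless $v\equiv f_1$ modulo $2T_2E_2$. This proves:
\begin{itemize}
\item[(L1)] if $X$ is active, then $j=0$;
\item[(L2)] if $E\neq E_*$ and $Z$ is active, then $i=j$; if $E=E_*$ and $Y$ is active, then $i=0$.
\end{itemize}

To use the third direction, let $E^\flat=E_*$ if $E=E_*$, and $E^\flat=E_1$ otherwise. Call two elements $\tau_1,\tau_2$ as above a \emph{separating pair} if both have $k$ odd, and if their directions lie in $T_2E^\flat$ and are distinct modulo $2T_2E^\flat$. If $E=E_*$ and $Z$ is active, such a pair is given by $\tau$ and $\iota\tau\iota$, because $\iota$ acts nontrivially on $E_*[2]$. If $E\neq E_*$ and $r,s$ are both active, a pair comes from primes dividing $r$ and $s$, because $E_1$ is a twist of $y^2=x(x+r^4)(x+s^4)$. We claim:
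\begin{itemize}
\item[(L3)] if a separating pair exists, then $\xi$ can be chosen so that $i=j$ when $E=E_*$, and $i=0$ when $E\neq E_*$.
\end{itemize}

Indeed, after rescaling the directions and taking odd powers we may assume that $v_1=1$ and $k\nu\equiv1\bmod4$ for both elements. The two values of $v_2$ differ by $2$ modulo $4$. So \eqref{eq:tau} gives $\tau_1\tau_2^{-1}\equiv9\bmod16$ on $T_2E_2$.

The group $\hG_0=\ker\omega$ acts trivially on $E_2[4]$, hence on $E^\flat[2]$. Pick $h$ in a pro-$2$ subgroup of $\hG_0$ with $\det h=5$. For a suitable $m\in\Z_2$ we have $\tau_1\tau_2^{-1}=9h^{4m}y$ on $T_2E_2$, with $\det y=1$ and $y\equiv1\bmod16$. Then $y\in S$ and $\kappa(y)=(0,0,*)$. By Lemma \ref{lem:comm}, $y$ lies in the Frattini subgroup of $\hG_0$ at $2$, that is, in the subgroup generated by squares. So $\tau_1\tau_2^{-1}$ agrees modulo that subgroup with a lift $z\in\hG_0$ of the scalar $9$.

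By Lemma \ref{lem:Sah} we can choose $\xi$ with $\xi(z)=0$. The image of $4\xi$ in $E^\flat[2]$ is a homomorphism on $\hG_0$, so it takes the same value at $\tau_1$ and $\tau_2$. This value lies on two distinct lines, so it is zero. Thus $\eta(\tau_1)=0$, which is (L3). We fix this choice of $\xi$ whenever a separating pair exists.

\smallskip
\noindent\emph{Step 7: conclusion for $n=16$.}
If $E=E_*$, Lemma \ref{lem:Fermat}(2) and (L1)--(L3) give two of the relations $j=0$, $i=0$, $i=j$. If $E\neq E_*$ and $\epsilon=0$, then $i=0$ by Step 4(d), and $j=0$ because $X$ or $Z$ is active. In both cases $\eta\in\langle\omega\rangle$.

It remains to treat $E\in\{E_0,E_1\}$ with $\epsilon=\omega$. We first show that $j=0$. Suppose that $j=1$. Then $X$ is not active, so $Y$ and $Z$ are active and $i=1$. We verify the hypotheses of Lemma \ref{lem:Fermat}(3).

Suppose that an odd prime divides $X$ with exponent $k\equiv2\bmod4$. The matrix of $\tau$ lies in $S$, with $128\mid b$ and $c\equiv2\bmod4$. So $\tau=xz$, with $x\in S$ and $z\in\hG$ acting trivially on $V$. The point $\xi(z)$ is rational by Lemma \ref{lem:Sah}(2), so $4\mid t(z)$. Then \eqref{eq:tS} gives $t(\tau)\equiv2m_2\equiv2\bmod4$. But $v_1$ is even, so every vector of $T_2E$ on the line of $v$ has first coordinate divisible by $4$. This contradicts \eqref{eq:local}. Hence the odd part of $X$ is a fourth power.

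Next let $\rho=(d-1)/4\bmod 2$, and let $\omega'=(\det-1)/4\bmod2$ on $\hG_0$. By \eqref{eq:comm}, the value of $t$ on commutators of $\hG_0$ is $4(\omega'+\rho)\wedge\eta$. By \eqref{eq:bracket} and \eqref{eq:tS}, it is also $4\,\omega'\wedge\eta+4m_3\,\beta\wedge\gamma$. As $\eta=\beta+\gamma$ on $\hG_0$, it follows that
\[
\rho\in\langle\beta,\gamma,\omega\rangle=\langle-1,XZ,YZ\rangle .
\]
The point $e_2/8$ of $E_1$ is rational and its double is $(0,0)$. So $E_1$ is the curve $y^2=x(x+r^4)(x+s^4)$ itself, and this point has $x=\pm r^2s^2$. It can be halved over $\Q(\sqrt\rho)$, so $x$ and $x+r^4$ are squares in that field. If $x=-r^2s^2$, this applies to $-1$ and $X$, so $X$ is a square in $\Q$. If $x=r^2s^2$, then $\rho=Z$, so one of $Z$, $X$, $Y$, $XYZ$ is a square. As $Y$ and $Z$ are active, $X$ is again a square.

By Lemma \ref{lem:Fermat}(3) a separating pair exists. Then $i=0$ by (L3), a contradiction. Thus $j=0$.

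If $i=0$ or $E=E_1$, then $\eta$ is harmless. Let finally $E=E_0$ and $i=1$. By (L2), $Z$ is not active, so $X$ is. A corresponding $\tau$ has $c$ odd and $d\equiv1\bmod8$. It fixes $\xi(x_3)$, so $t(x_3)=0$. Since $u(x_3)$ is odd by Step 4(b), the point $e_2/8$ is rational. Hence $d\equiv1\bmod8$ on $G$, so $\beta$ is harmless, and so is $\eta$. \qed

\section{Examples: the constant is optimal}\label{sec:examples}

Let $C$ be admissible. We use two observations.

First, suppose that $\varphi$ has $\ell$-power degree, that $Q$ is defined over $\Q_\infty$, and that $\alpha=\varphi(Q)$ is rational and strongly $\ell$-indivisible. Then $\deg\varphi\mid C$. Indeed, modulo torsion $\alpha$ is a prime-to-$\ell$ multiple of a strongly indivisible point. That point has the same $W_{\ell^\infty}$, and \eqref{eq:W} applies.

Second, let $\psi\colon E\to E'$ be an $\ell$-isogeny and $P\in E(\Q)$. Then
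\begin{equation}\label{eq:indiv}
\psi(P)\text{ is strongly $\ell$-indivisible}\iff P\notin\hat\psi(E'(\Q))+E(\Q)_{\tors}.
\end{equation}

\subsection{The primes $\ell\geq11$}
Let $\ell\geq11$ divide $C_0$, and take an $\ell$-isogeny $\psi$. After a quadratic twist the curves have positive rank. As $\hat\psi\psi=\ell$, the maps induced by $\psi$ and $\hat\psi$ on the Mordell--Weil lattices are not both divisible by $\ell$. So one of them has a strongly $\ell$-indivisible point in its image, and $\ell\mid C$.

\subsection{The factors $7^2$ and $5^2$}
The curve $E\colon y^2-271xy+4352y=x^3+4352x^2$ has discriminant $-272^7\cdot7^2\cdot127$, and $(0,0)$ has order $7$. Let $\psi\colon E\to E'$ be the quotient by this point. By V\'elu's formulas,
\[
E'\colon\ y^2+xy+y=x^3-x^2+469827x-32919435,
\]
of discriminant $-272\cdot7^2\cdot127^7$. At $127$ the curves $E$ and $E'$ have types $\mathrm I_1$ and $\mathrm I_7$. Moreover $E'(\Q)[7]=0$, since there is no cyclic $49$-isogeny. So $\psi(E(\Q))+E'(\Q)_{\tors}$ lies in the identity component at $127$.

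The point $P=(129,5396)\in E'(\Q)$ is singular modulo $127$. By \eqref{eq:indiv}, $\alpha=\hat\psi(P)$ is strongly $7$-indivisible. A point $Q$ with $\psi(Q)=P$ is defined over $\Q^{\ab}$, because $\ker\psi\cong\Z/7\Z$. As $\alpha=7Q$, we get $7^2\mid C$.

The same argument at the prime $41$ gives $5^2\mid C$. Here $E$ is $y^2+4xy+3y=x^3+3x^2$, its quotient is $y^2+y=x^3+x^2+20x-890$, and $P=(16,61)$. The two discriminants are $-3^5\cdot41$ and $-3\cdot41^5$.

\subsection{The factor $3^4$}
Consider the curves
\[
E_0\colon y^2+7xy+8y=x^3,\qquad E_1\colon y^2+19xy+254y=x^3 .
\]
Dividing by the points $(0,0)$ of order $3$ gives isogenies $\psi_1\colon E_0\to E_1$ and $\psi_2\colon E_1\to E_2$, and $\psi_2\psi_1$ is cyclic. The discriminants of $E_0$ and $E_2$ are $2^9\cdot127$ and $254$. Choose a basis of $T_3E_0$ with $\ker\psi_2\psi_1=\langle e_2/9\rangle$. Then $\gamma=c/a$ and $\beta=b/9$ are cocycles modulo $3$ for the cyclotomic character. They cut out the $3$-division fields of $E_0$ and $E_2$, so their classes in $\Q^\times/\Q^{\times3}$ are $127^{\pm1}$ and $254^{\pm1}$.

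Let $P=(-2,2)\in E_0(\Q)$ and $3Q=P$, and write $\sigma Q-Q=(t,u)/3$. The class of $t$ is $y(P)^{\pm1}=2^{\pm1}$. So for a suitable $Q$ we have $t=i\beta+j\gamma$ with $i,j\in\Z$. Denoting values at $\sigma'$ by primes, we have
\[
u(\sigma\sigma')=u+u'+ct',\qquad \gamma(\sigma\sigma')^2=\gamma^2+\gamma'^2+2c\gamma',\qquad d(\sigma\sigma')\equiv dd'(1+9c\beta')\bmod27 .
\]
Hence $d^{-i}(1+9(u+j\gamma^2))$ is a homomorphism $\gal(\overline\Q\mid\Q)\to(\Z/27\Z)^\times$. It is trivial over $\Q^{\ab}$, so $t$ and $u$ vanish over $\Q_\infty$. Thus $Q\in E_0(\Q_\infty)$.

The descent map on $E_1(\Q)$ with kernel $\hat\psi_2(E_2(\Q))$ sends $\psi_1(P)$ to the class of $t$, and $(0,0)$ to $254^{\pm1}$. The $3$-primary torsion of $E_1(\Q)$ is cyclic, so its image is $\langle254\rangle$, which does not contain $2$. By \eqref{eq:indiv}, the point $3\psi_2\psi_1(Q)$ is strongly $3$-indivisible. So $3^4\mid C$.

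\subsection{The factor $2^8$}
Put
\[
v=-\frac{18737}{19769},\quad p=\frac{2483637}{1763945},\quad q=\frac{158024}{1763945},\quad \phi=p^2+q^2=\frac{3511121}{1763945},
\]
and $w=1-v^2$. These numbers satisfy
\begin{equation}\label{eq:K3}
w(1+\phi^2)=4pq,\qquad q-\frac{1+v}{1-v}\,p\phi=\Bigl(\frac{212206}{1763945}\Bigr)^2 .
\end{equation}
Consider the curve
\[
E\colon\ y^2=x\bigl((x-w^2)^2+4x\bigr)
\]
and its point $R=(-w(1+v)^2,\,-2vw(1+v)^2)$. The tangent at $R$ is the zero set of $\lambda=y+(w-2v)x+w^2(1+v)^2$, and $2R=(w^2,2w^2)$. The tangent at $2R$ is $y=2x$, and $4R=(0,0)$. So $R$ has order $8$, and the normalised function with divisor $8(R)-8(O)$ is
\[
f=\frac{(y-2x)^2}{x}\Bigl(\frac{\lambda}{x-w^2}\Bigr)^4 .
\]
By the first identity in \eqref{eq:K3}, there is a point $P\in E(\Q)$ with
\[
x=-\frac{w^2q^2}{p^2},\qquad y=2x\,\frac{1-\phi^2}{1+\phi^2}.
\]
At this point
\[
\frac{(y-2x)^2}{x}=-\Bigl(\frac{w\phi}p\Bigr)^4,\qquad \frac\lambda{x-w^2}=\frac w{p\phi}\Bigl(q-\frac{1+v}{1-v}\,p\phi\Bigr).
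\]
The second identity in \eqref{eq:K3} now shows that $f(P)\in-\Q^{\times8}$.

Choose a basis of $T_2E$ with $R=e_2/8$, so that $b\equiv0$ and $d\equiv1$ modulo $8$. Let $8Q=P$ and write $\sigma Q-Q=(t,u)/8$. The class of $t$ in $H^1(\Q,\mu_8)$ is that of $f(P)$, hence that of $-1$. So for a suitable $Q$ we have $2t\equiv\det-1\bmod16$.

We claim that $2u-c+(c+1)(d-1)$ is a homomorphism to $\Z/16\Z$. For a function $F$ write $\partial F=F(\sigma\sigma')-F(\sigma)-F(\sigma')$. We have $\partial u=ct'$, and $\det\equiv a+(d-1)+bc\bmod16$. Modulo $16$ this gives
\begin{align*}
\partial(2u-c)&\equiv c(d'-1)+c'(d-1)+cb'c',\\
\partial\bigl((c+1)(d-1)\bigr)&\equiv c(d'-1)+c'(d-1)+cb'c'.
\end{align*}
The right-hand side is divisible by $8$, which proves the claim. As in the previous example, it follows that $Q\in E(\Q_\infty)$.

Let $D=1-w^2$. The quotient of $E$ by $(0,0)$ is $E_1\colon y^2=x(x-4)(x-4D)$, and the isogeny $\psi_1\colon E\to E_1$ pulls $x-4D$ back to $(x+w^2)^2/x$. Let $\psi_2\colon E_1\to E_2$ be the quotient by $(4D,0)$. The descent map $x-4D\colon E_1(\Q)\to\Q^\times/\Q^{\times2}$ has kernel $\hat\psi_2(E_2(\Q))$. It sends
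\[
\psi_1(P)\mapsto-1,\qquad\psi_1(R)\mapsto-w,\qquad(0,0)\mapsto-D .
\]
These classes are independent. Indeed $w$ and $D$ are positive, $v_3(w)=1$, $v_3(D)=0$, and $D$ is a square times $430551553\equiv3\bmod5$. Since $E_1(\Q)_{\tors}$ is generated by two elements, its image is $\langle-w,-D\rangle$. By \eqref{eq:indiv}, the point $8\psi_2\psi_1(Q)$ is strongly $2$-indivisible. So $2^8\mid C$.

At this stage we have shown that $C_0/5$ divides $C$.

\subsection{The factor $5^3$}
Let $E(t)$ be the curve $y^2+(1-t)xy-ty=x^3-tx^2$, on which $(0,0)$ has order $5$. Its discriminant is $t^5(t^2-11t-1)$, and that of its quotient by $(0,0)$ is $t(t^2-11t-1)^5$. By the classical modular equation of degree $5$, the quotient of $E(s^5)$ is $E(\lambda)$ with
\[
\lambda=s\,\frac{s^4+3s^3+4s^2+2s+1}{s^4-2s^3+4s^2-3s+1}.
\]
Take $s=-47$. Then $\lambda=-47\cdot915391/1019261$, where the three numbers are prime, and
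\[
\lambda^2-11\lambda-1=5^3\cdot11^5\cdot41^5/1019261^2,\qquad\lambda\equiv18\bmod25 .
\]
Let $E_0=E(s^5)$ and $E_1=E(\lambda)$, and let $\psi_1\colon E_0\to E_1$ and $\psi_2\colon E_1\to E_2$ be the quotients by $(0,0)$.

We use Fisher's descent \cite[Theorem 1]{Fisher}. Let $\mathcal R$ be the set of primes at which $\lambda$ is not a unit. Let $\mathcal S$ consist of the primes $q\equiv1\bmod5$ with $\lambda^2-11\lambda-1\equiv0\bmod q$, together with $5$ if $\lambda\equiv18\bmod25$. Then the Selmer groups of $\hat\psi_2$ and $\psi_2$ are isomorphic to the kernel and the cokernel of the natural map
\[
\langle\mathcal R\rangle\otimes\F_5\longrightarrow\prod_{q\in\mathcal S}\Z_q^\times/\Z_q^{\times5}.
\]
Here $\mathcal R=\{47,915391,1019261\}$ and $\mathcal S=\{5,11,41\}$. The kernel contains $\lambda$. The rank is at least $2$, because $47\equiv3\bmod11$, while $1019261$ is $1$ modulo $11$ and $11$ modulo $25$. So both Selmer groups have order $5$, and that of $\hat\psi_2$ is generated by the image of $(0,0)$.

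It follows that $\Sel_5(E_2)$ injects into the Selmer group of $\psi_2$. By the Cassels--Tate pairing \cite{Cassels} the cokernel has even dimension, so $\Sel_5(E_2)$ has order $5$. As $E_2(\Q)[5]=0$, the same pairing shows that $\Sel_{5^\infty}(E_2)$ has corank one.

The curve $E_1$ has Kodaira type III at $5$, so the reduction is potentially good and ordinary. Keller and Yin \cite[Theorem A]{KY} prove the following: if $p>2$ is a prime of potentially good ordinary reduction, $E[p]$ is reducible and $\Sel_{p^\infty}(E)$ has corank one, then $E(\Q)$ has rank one. (The same conclusion for all curves and all primes is announced in \cite{OA}.) So $E_2(\Q)$ has rank one.

Let $R$ generate $E_2(\Q)$ modulo torsion. By our description of the Selmer group of $\hat\psi_2$, the point $P=\hat\psi_2(R)$ generates $E_1(\Q)$ modulo torsion. We have $P=5Q$ with $Q\in\psi_2^{-1}(R)\subseteq E_1(\Q^{\ab})$.

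Suppose that $5\hat\psi_1(Q)=\hat\psi_1(P)$ is not strongly $5$-indivisible. By \eqref{eq:indiv}, $P=\psi_1(P_0)+T$ with $P_0\in E_0(\Q)$ and $T\in\langle(0,0)\rangle$. At the prime $1019261$ the curves $E_0$ and $E_2$ have type $\mathrm I_1$, so $P$ and $\psi_1(P_0)$ lie in the identity component of $E_1$. The point $(0,0)$ does not, so $T=0$. Thus $P$ lies in both $\psi_1(E_0(\Q))$ and $\hat\psi_2(E_2(\Q))$. Since $E_1[5]=\ker\hat\psi_1\oplus\ker\psi_2$, this means that $P\in5E_1(\Q)$, a contradiction.

Hence $5^3\mid C$, which completes the proof of Theorem \ref{thm:lower}. \qed

\end{document}
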